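# Polynomial hypergroups with bounded Haar weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct symmetric polynomial hypergroups all of whose Haar weights are arbitrarily close to 1. Thus the bound $h(n)\ge2$ studied by Kahler and Szwarc can fail for every $n$, and $\liminf h(n)$ can equal 1. We also show that bounded Haar weights do not imply amenability of the hypergroup algebra, although $\sup h<2$ does. A short independent argument shows that, for duals of compact groups, amenability is equivalent to bounded weights, as conjectured by Alaghmandan and Spronk.

## 1. Introduction

Let $\mu$ be a probability measure with infinite compact support in $(-\infty,1]$. Let $p_n$ be its orthonormal polynomials, put $P_n=p_n/p_n(1)$, and write
$$P_mP_n=\sum_k g(m,n;k)P_k .$$
If all $g(m,n;k)\ge0$, these coefficients define a *polynomial hypergroup* on $\mathbb N_0$, called *symmetric* if $\mu$ is even. Its *Haar weights* are
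$$h(n)=1/g(n,n;0)=p_n(1)^2 .$$
One has $h(n)>1$ for $n\ge1$, and $|P_n|\le1$ on $\operatorname{supp}\mu$ (see [BH, KS]).

The hypergroup algebra $A=\ell^1(h)$ is the completion of $\mathbb C[x]$ in the norm $\|\sum f_nP_n\|=\sum|f_n|$. A commutative unital Banach algebra $A$ is *amenable* if and only if it has a bounded approximate diagonal. This is a bounded net $d_i\in A\hat\otimes A$ with $(f\otimes1-1\otimes f)d_i\to0$ for all $f\in A$ and $\pi(d_i)\to1$, where $\pi$ is multiplication.

### Previous results

The Chebyshev polynomials of the first kind have $h(n)=2$ for $n\ge1$. Kahler and Szwarc [KS] proved that $h(n)\ge2$ for all $n\geq1$ in every symmetric polynomial hypergroup with dual space $[-1,1]$. They found the first examples with $h(1)<2$ and asked how much of the bound survives in general. Kahler and Obermaier [KO] then obtained $h(2)=1+\varepsilon$. In all these counterexamples $h(n)\to\infty$, so the asymptotic question remained open.

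**Question 1.** Is $\liminf_n h(n)\ge2$ always true?

Lasser [La] proved that $\ell^1(h)$ is amenable in the Chebyshev case, and that it is never amenable if $h(n)\to\infty$. Alaghmandan [Al] extended the latter result to discrete commutative hypergroups with Reiter's property $(P_2)$. Weaker amenability properties are studied in [Ka]. For the dual hypergroup of a compact group, bounded weights imply amenability [AS]. These results leave the following question.

**Question 2.** Do bounded Haar weights imply that $\ell^1(h)$ is amenable?

### New results

Both answers are negative. Let $\oplus$ denote binary addition without carries.

**Theorem 1.** For every $0<\varepsilon<1/2$ there is a symmetric polynomial hypergroup with
$$g(m,n;m\oplus n)\ge1-\varepsilon\qquad\text{for all }m,n.$$
In particular $h(n)\le(1-\varepsilon)^{-1}$ for **all** $n$. Moreover $h(2^k)\to1$, and $\mu$ is atomless and supported on a Cantor set of Lebesgue measure zero. For small $\varepsilon$, the algebra $\ell^1(h)$ is isomorphic to the group algebra $\ell^1(\bigoplus_{\mathbb N}\mathbb Z/2)$.

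Since $h\ge1$ always, the limiting constant 1 is optimal.

**Theorem 2.**

(a) If $\sup h<2$, then $\ell^1(h)$ is amenable.

(b) There is a polynomial hypergroup with $\sup h<\infty$, and with $\mu$ equivalent to Lebesgue measure on $[-1,1]$, such that $\ell^1(h)$ is not amenable.

I do not know whether amenability forces bounded weights for polynomial hypergroups. Section 5 proves that it does for duals of compact groups.

### Method

The idea of [KO], which builds on [MS], is to use a Jacobi matrix made of almost identical $2\times2$ blocks. Each block is slightly stronger than the previous one, and the links between blocks are so weak that this increment decides all signs.

We apply this idea recursively, linking the whole matrix built so far to a slightly stronger copy of itself. If the increment is $t$ and the link is $\alpha$, positivity needs only $\alpha^2\ll t$. The Haar weights of the two halves nearly agree when $t\ll\alpha$. The choice $\alpha=t^{3/4}$ achieves both.

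Theorem 2(b) is also built one scale at a time. There a positive increment dominates an alternating perturbation.

## 2. Doubling a Jacobi matrix

A *block* of even size $N\ge2$ is a tuple $\lambda=(\lambda_1,\dots,\lambda_{N-1})$ of positive numbers. Define
$$Q_0=1,\qquad Q_1=x,\qquad Q_{n+1}=xQ_n-\lambda_nQ_{n-1}\quad(1\le n<N).$$
Put $\omega=Q_N$ and $Q_{N+c}=\omega Q_c$ for $0\le c<N$. For $a,b<N$ write
$$Q_aQ_b=\sum_{c<2N}\gamma(a,b;c)Q_c .$$
The coefficients $\gamma$ are polynomials in $\lambda$, so they also make sense when an entry of $\lambda$ vanishes.

Let $J$ be the $N\times N$ Jacobi matrix with zero diagonal and off-diagonal entries $\sqrt{\lambda_n}$, and put $L(f)=f(J)_{00}$. The functional $L$ annihilates odd polynomials and multiples of $\omega$, and it makes $Q_0,\dots,Q_{N-1}$ orthogonal. Hence
$$\gamma(a,b;c)=L(Q_aQ_bQ_c)/L(Q_c^2)\qquad(c<N).\tag{1}$$

Call $(a,b,c)$ a *triangle* if $a+b+c$ is even and $|a-b|\le c\le a+b$. Off triangles, $\gamma$ vanishes. Call the block *strict* if $\gamma(a,b;c)>0$ for every triangle with $a,b<N$. For a strict block, $L$ is nonnegative on every product of the $Q_n$.

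The usual positivity property of finite systems (see [Po]) concerns only $c<N$. The additional inequalities with $c\ge N$ are what allow an induction.

**Lemma 3.** Let $\lambda$ be a strict block of size $N$. There are blocks $\tilde\lambda=\lambda+O(t)$ such that the block
$$\lambda'=(\lambda,\;t^{3/2},\;\tilde\lambda)$$
of size $2N$ is strict for all sufficiently small $t>0$.

*Proof.* **The second copy.** Define two functionals on polynomials of degree less than $2N$. Let $E_0(Q_c)$ be 1 for even $c$ and 0 for odd $c$. Let $E_1(f)$ be the coefficient of $x^{2N-2}$ in $f$. Put
$$E=E_0+KE_1,\qquad \tilde L=L+tE,$$
where $K>0$ will be fixed below, independently of $t$.

For small $t$, the functional $\tilde L$ is positive on nonzero squares of degree less than $2N$, and it annihilates odd polynomials. Its monic orthogonal polynomials $\tilde Q_0,\dots,\tilde Q_N=\tilde\omega$ therefore come from a block $\tilde\lambda$, which depends smoothly on $t$ and equals $\lambda$ at $t=0$. Extend $\tilde L$ to all polynomials by reduction modulo $\tilde\omega$.

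Write $\omega-\tilde\omega=ts+O(t^2)$, where $\deg s<N$. Differentiating $\tilde L(\tilde\omega Q_d)=0$ gives
$$L(sQ_d)=E(Q_{N+d})\quad(d<N),\qquad\text{so}\qquad s=s_0+K\frac{Q_{N-2}}{L(Q_{N-2}^2)},\tag{2}$$
with $s_0$ independent of $K$.

**Reduction to a zero link.** By the symmetry in (1), applied to $\lambda'$, it suffices to treat triangles $(A,B,C)$ with $A\le B\le C$ and $B<2N$. We show that for the tuple $(\lambda,0,\tilde\lambda)$ each corresponding coefficient $\gamma'(A,B;C)$ is at least a positive constant times $t$. Replacing 0 by $t^{3/2}$ changes these finitely many coefficients by $O(t^{3/2})$, so this proves the lemma.

For $(\lambda,0,\tilde\lambda)$ the basis is, with $0\le c<N$,
$$Q'_c=Q_c,\quad Q'_{N+c}=\omega\tilde Q_c,\quad Q'_{2N+c}=\omega\tilde\omega Q_c,\quad Q'_{3N+c}=\omega^2\tilde\omega\tilde Q_c .$$
Write $A=iN+a$ and $B=jN+b$ with $0\le a,b<N$. At $t=0$,
$$Q'_AQ'_B=\sum_c\gamma(a,b;c)\,Q'_{(i+j)N+c}.$$
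So $\gamma'(A,B;C)$ has a positive limit whenever $C\ge(i+j)N+|a-b|$. Three cases remain. In each, $0\le c<N$ and $a+b+c$ is even.

**Case 1: $(A,B,C)=(a,N+b,N+c)$ with $b+c<a$.** Since $L(Q_a\tilde Q_b\tilde Q_c)=0$,
$$\gamma'\,\tilde L(\tilde Q_c^2)=\tilde L(Q_a\tilde Q_b\tilde Q_c)=tE(Q_aQ_bQ_c)+O(t^2).$$
Expand $Q_bQ_c$, which has degree less than $N$, and then multiply by $Q_a$. The result is a nonzero nonnegative combination of the $Q_d$ with $d<2N$ even. Hence $E(Q_aQ_bQ_c)>0$.

**Case 2: $(A,B,C)=(N+a,N+b,N+c)$.** Since $\tilde L$ annihilates multiples of $\tilde\omega$,
$$\gamma'\,\tilde L(\tilde Q_c^2)=\tilde L(\omega\tilde Q_a\tilde Q_b\tilde Q_c)=tL(sQ_aQ_bQ_c)+O(t^2).$$
Modulo $\omega$, the product $Q_aQ_bQ_c$ is a nonnegative combination of the $Q_d$ with $d<N$ even, and $d=\big||a-b|-c\big|$ occurs. By (2), $L(sQ_aQ_bQ_c)>0$.

**Case 3: $(A,B,C)=(N+a,N+b,2N+c)$ with $a+c\le b-2$.** Write $\lfloor f/\omega\rfloor$ for the polynomial quotient. Then
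$$\gamma'\,L(Q_c^2)=L\big(\lfloor\omega\tilde Q_a\tilde Q_b/\tilde\omega\rfloor Q_c\big)=L(\tilde Q_a\tilde Q_bQ_c)+tL\big(\lfloor sQ_aQ_b/\omega\rfloor Q_c\big)+O(t^2).$$
We have $\tilde L(\tilde Q_a\tilde Q_bQ_c)=0$ and $a+b+c\le2N-4$. So the first term on the right is $-tE_0(Q_aQ_bQ_c)+O(t^2)$. By (2), the total coefficient of $t$ is a number independent of $K$, plus
$$\frac K{L(Q_{N-2}^2)}\sum_d\gamma(a,b;d)\,L\big(\lfloor Q_{N-2}Q_d/\omega\rfloor Q_c\big).$$
The last factor equals $L(Q_{N-2}Q_{d-N}Q_c)\ge0$ if $d\ge N$, and $\gamma(N-2,d;N+c)L(Q_c^2)\ge0$ if $d<N$. The term $d=b-a$ is positive, because $(N-2,b-a,N+c)$ is a triangle. Fix $K$ so large that the coefficient of $t$ is positive in all the finitely many instances of Case 3. ∎

For a block $\lambda$, let $\rho$ be the largest eigenvalue of $J$, and put $r_n=Q_n/L(Q_n^2)^{1/2}$. Then $(r_n(\rho))_{n<N}$ is a positive eigenvector of $J$. For $a,b,c<N$ set
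$$g_\lambda(a,b;c)=\gamma(a,b;c)\frac{Q_c(\rho)}{Q_a(\rho)Q_b(\rho)}=L(r_ar_br_c)\frac{r_c(\rho)}{r_a(\rho)r_b(\rho)}.$$

**Lemma 4.** In Lemma 3, let $N$ be a power of 2. If $A,B<2N$ have residues $a,b$ modulo $N$, then
$$g_{\lambda'}(A,B;A\oplus B)\to g_\lambda(a,b;a\oplus b)\qquad(t\to0).$$

*Proof.* Primes refer to $\lambda'$. The matrix $J'$ tends to $\operatorname{diag}(J,J)$. Let $u$ and $(y,z)$ be the positive unit eigenvectors of $J$ and $J'$. Every limit point of $(y,z)$ has the form $(\alpha u,\beta u)$ with $\alpha,\beta\ge0$. Pairing the two halves of the eigenvalue equation with $u$ gives
$$(\rho'-\rho)\langle y,u\rangle=t^{3/4}z_0u_{N-1},\qquad(\rho'-\rho)\langle z,u\rangle=t^{3/4}y_{N-1}u_0+O(t).$$
Multiply the first equation by $\langle z,u\rangle$ and the second by $\langle y,u\rangle$, subtract, and divide by $t^{3/4}$. In the limit we get $\alpha^2=\beta^2$. Hence $r'_A(\rho')\to r_a(\rho)$ for every $A<2N$.

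Put $C=A\oplus B$ and $c=a\oplus b$. One of $A,B,C$ is less than $N$ while the other two lie in the same half of $\{0,\dots,2N-1\}$. If, say, that one is $A$, then
$$L'(r'_Ar'_Br'_C)=r_a(J')_{BC}\to r_a(J)_{bc}=L(r_ar_br_c).$$
The other cases are symmetric. ∎

## 3. Proofs of Theorems 1 and 2(a)

**Construction.** The block $(1)$ of size 2 is strict, and it has $g_\lambda(a,b;a\oplus b)=1$ for $a,b<2$. Apply Lemma 3 repeatedly. When passing from size $N=2^k$ to size $2N$, take $t$ so small that all errors in Lemma 4 are below $\varepsilon2^{-k}$, and
$$\lambda_1\cdots\lambda_N\le N^{-4N}.\tag{3}$$
The latter is possible because $\lambda_N=t^{3/2}$.

Each block extends the previous one, so we obtain an infinite sequence $(\lambda_n)$. Let $g_k$ and $\rho_k$ belong to the block of size $2^k$. Then $g_k(m,n;m\oplus n)\ge1-\varepsilon$ for all $m,n<2^k$. Since $g_k(1,1;0)=\rho_k^{-2}$, the $\rho_k$ increase to a finite limit $\rho$. This limit is the norm of the infinite Jacobi matrix $J_\infty$.

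Let $\mu$ be the spectral measure of $J_\infty/\rho$ at the first basis vector. It is even. If $Q_n$ now denotes the monic polynomials of the infinite sequence, then $P_n(x)=Q_n(\rho x)/Q_n(\rho)$. Once $2^k>m+n$, the expansion of $Q_mQ_n$ is the one computed in the block of size $2^k$. Hence $g_k\to g$ pointwise. It follows that $g\ge0$ and $g(m,n;m\oplus n)\ge1-\varepsilon$. Since $2^k$ has residue 0 at step $k$, we also have
$$g(2^k,2^k;0)\ge1-\sum_{j\ge k}\varepsilon2^{-j},$$
so $h(2^k)\to1$.

**The measure.** In any polynomial hypergroup,
$$\|h(n)P_n^2-1\|=h(n)-1.\tag{4}$$
Here this gives $p_n^2\ge2-\sup h>0$ on $\operatorname{supp}\mu$. Therefore $\mu(\{x\})=1/\sum_np_n(x)^2=0$ there, and the support is perfect.

For $N=2^k$ and $x\in\operatorname{supp}\mu$, (3) gives
$$|Q_N(\rho x)|\le Q_N(\rho)=(h(N)\lambda_1\cdots\lambda_N)^{1/2}\le2N^{-2N}.$$
So $\rho x$ is within $2N^{-2}$ of one of the $N$ zeros of $Q_N$. Thus the support is Lebesgue null, and hence a Cantor set.

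**The algebra.** We use a theorem of Johnson [Jo] and Raeburn–Taylor [RT]: if a Banach algebra $B$ has $H^2(B,B)=H^3(B,B)=0$, then every associative multiplication on $B$ sufficiently close in norm to the given one defines an isomorphic algebra. The group algebra $B=\ell^1(\mathbb N_0,\oplus)$ satisfies the hypothesis, because it is amenable and is a dual $B$-bimodule. Our multiplication is within $2\varepsilon$ of that of $B$. This proves Theorem 1. ∎

**Proof of Theorem 2(a).** Let $S=\sup h<2$, and consider the Følner-type averages
$$d_N=\frac1N\sum_{n<N}h(n)P_n\otimes P_n .$$
They have norm at most $S$. By the Christoffel–Darboux formula,
$$(P_1\otimes1-1\otimes P_1)d_N=\frac{h(N-1)g(1,N-1;N)}N\,(P_N\otimes P_{N-1}-P_{N-1}\otimes P_N)\to0 .$$
By (4), $\|\pi(d_N)-1\|\le S-1$, so $\pi(d_N)$ has an inverse of norm at most $(2-S)^{-1}$. Since $P_1$ generates the unital algebra $\ell^1(h)$, the sequence $(\pi(d_N)^{-1}\otimes1)d_N$ is a bounded approximate diagonal. ∎

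## 4. Bounded weights without amenability

We construct a hypergroup for which $p_n(1)$ is bounded and $p_n(-1)\to0$.

### 4.1 Smooth weights

Put $x=\cos\theta$, and let $\int$ denote the mean over the circle. The letter $\sigma$ stands for $\pm1$, and $f(\sigma)$ is the value of $f$ at $x=e^{i\theta}=\sigma$. For $\delta>0$ consider the algebra norm
$$\|f\|_\delta=\sum_k|\hat f(k)|e^{\delta\sqrt{|k|}}.$$
Let $\mathcal W$ be the set of even, strictly positive functions $w$ with $\int w=1$ and $\|w\|_\delta<\infty$ for some $\delta>0$.

Fix such $w$ and $\delta$. Let $p_n(x)$ be orthonormal for $\langle f,g\rangle=\int fgw$. We need the classical representation
$$p_n=q_n+\bar q_n,\qquad q_n=e^{-in\theta}D_n,\tag{5}$$
where the $D_n$ are trigonometric polynomials with real coefficients, $(D_n)$ converges in $\|\cdot\|_\delta$, and $2|D_n|^2w\to1$.

Indeed, let $\varphi_n$ and $\alpha_n$ be the orthonormal polynomials and Verblunsky coefficients of $w$ on the circle. Szegő's formula [Si, §13.1] gives (5) with $D_n=(2-2\alpha_{2n-1})^{-1/2}\varphi_{2n}^*$, where $\alpha_{-1}=-1$. Baxter's theorem for Beurling weights [Si, §5.2] gives $\sum|\alpha_n|e^{\delta\sqrt n}<\infty$. The Szegő recursion then makes $\varphi_n^*$ converge in $\|\cdot\|_\delta$, and its limit has modulus $w^{-1/2}$.

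In particular the $p_n$ are uniformly bounded, $q_n(\sigma)=p_n(\sigma)/2$, and
$$\sigma^np_n(\sigma)\to\ell_\sigma:=\sqrt{2/w(\sigma)}.$$

Put $G(a,b,c)=\int p_ap_bp_cw$. The *depth* of $(a,b,c)$ is $m=a+b+c-2\max(a,b,c)$. Each of the three indices is at least $m$, and $G=0$ if $m<0$. Write $o_m(1)$ for a quantity that tends to 0 as $m\to\infty$, uniformly in the indices. Constants $C$ may depend on $w$.

**Lemma 5.** Let $(u,v,n)$ have depth $m\ge0$.

(a) $|G(u,v,n)|\le Ce^{-\delta\sqrt m}$.

(b) Both $\sum_{j<n}G(u,v,j)p_j(\sigma)$ and $\sum_{j\ge n}G(u,v,j)p_j(\sigma)$ equal $\frac12\sigma^{u+v}\ell_\sigma^2+o_m(1)$. For $w=1$ and $m\ge1$ there is no error.

*Proof.* (a) By (5), $p_up_vp_nw$ is a sum of eight terms $e^{i(\pm u\pm v\pm n)\theta}B$ with $\|B\|_\delta\le C$. Each of these frequencies has modulus at least $m$.

(b) Write $p_up_v=S+T$, where $S=2\operatorname{Re}(q_u\bar q_v)$ and $T=2\operatorname{Re}(q_uq_v)$. These are polynomials in $x$, and $S(\sigma)=T(\sigma)=\frac12p_u(\sigma)p_v(\sigma)$. As in (a),
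$$|\langle S,p_j\rangle|\le Ce^{-\delta\sqrt{|j-|u-v||}},\qquad|\langle T,p_j\rangle|\le Ce^{-\delta\sqrt{|j-u-v|}}.$$
Since $|u-v|+m\le n\le u+v-m$, the two sums differ from $S(\sigma)$ and $T(\sigma)$ respectively by $O(\sum_{r\ge m}e^{-\delta\sqrt r})$. For $w=1$ and $m\geq1$, we have $S=\cos(u-v)\theta$ and $T=\cos(u+v)\theta$. ∎

Call $w\in\mathcal W$ *good* if $w=1$, or if for each $m\ge0$ the infimum of $G$ over triples of depth $m$ is positive. For $w=1$, we have $G\ge1/\sqrt2$ at depth 0 and $G=0$ otherwise. So every good weight defines a polynomial hypergroup.

If $w$ is good and $\sup_np_n(1)\le H$, then
$$|p_n(\sigma)|\le H,\qquad\sum_jG(u,v,j)\le H^2.\tag{6}$$
For the second bound, evaluate $p_up_v=\sum_jG(u,v,j)p_j$ at 1 and use $p_j(1)\ge1$.

### 4.2 Adding one scale

For large $M$ and $k\in\mathbb Z$, let
$$F(k)=Z_M^{-1}e^{-\sqrt{|k|/M}},$$
where $Z_M\sim4M$ makes $\sum_kF(k)=1$. Then
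$$|F(k+r)-F(k)|\le\big(e^{\sqrt{|r|/M}}-1\big)F(k),\qquad F*F\le9F.\tag{7}$$
For the second bound, the inequality $\sqrt u+\sqrt v\ge\sqrt{u+v}+\frac12\sqrt{\min(u,v)}$ gives $F*F\le2(Z_{4M}/Z_M)F$.

Put $\psi_\sigma=\sum_k\sigma^kF(k)e^{ik\theta}$. Then $|\psi_\sigma|\le1$ and $\psi_\sigma(\sigma)=1$, while $\psi_\sigma(-\sigma)\to0$ and $\int\psi_\sigma^2\to0$ as $M\to\infty$.

Given $\varepsilon_+>0>\varepsilon_-$ with $\eta:=\varepsilon_++|\varepsilon_-|\le1/300$, define
$$\phi=\varepsilon_+\psi_++\varepsilon_-\psi_-,\qquad w^\sharp=\frac{(1-\phi)w}{\int(1-\phi)w}\in\mathcal W.$$
Below, $o(1)$ refers to $M\to\infty$ with $w$ and $\varepsilon_\pm$ fixed, and is uniform in all indices. The terms $o_m(1)$ are uniform in $M$.

**Lemma 6.** There is an absolute constant $C_0$ with the following property. Suppose that $w$ is good, $\sup_np_n(1)\le H$, and
$$\varepsilon_+\ell_+-|\varepsilon_-|\ell_->C_0H^2\eta^2.\tag{8}$$
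Then $w^\sharp$ is good for all large $M$, and its orthonormal polynomials satisfy
$$|p_n^\sharp(\sigma)-p_n(\sigma)|\le(2|\varepsilon_\sigma|+100\eta^2)\ell_\sigma+o(1).\tag{9}$$

*Proof.* **Step 1: the matrix of $\phi$.** If $\|B\|_\delta\le C$, then (7) gives
$$\int\psi_\sigma e^{ij\theta}B=F(j)\big(\sigma^jB(\sigma)+o(1)\big),$$
because $\sup_re^{-\delta\sqrt{|r|}}(e^{\sqrt{|r|/M}}-1)\to0$. Apply this to the four terms of $p_np_kw$ obtained from (5). With $\phi_{nk}=\langle\phi p_n,p_k\rangle$, we get
$$\phi_{nk}=\big[F(n-k)+F(n+k)\big]\sum_\sigma\varepsilon_\sigma\frac{p_n(\sigma)p_k(\sigma)}{\ell_\sigma^2}+o(1)F(n-k).\tag{10}$$

Let $\beta_n=\max\{1,|p_n(1)|/\ell_+,|p_n(-1)|/\ell_-\}$, so that $\beta_n\to1$. For large $M$,
$$|\phi_{nk}|\le3\eta\beta_n\beta_kF(n-k),\qquad\sum_{j\ge0}\beta_j^2F(n-j)F(j-k)\le10F(n-k).\tag{11}$$
The second bound holds for all integers $n,k$. It follows from (7), since each of the finitely many terms with $\beta_j>1.01$ is at most $\beta_j^2F(0)F(n-k)$.

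**Step 2: the new polynomials.** Define
$$U_{nk}=\phi_{nk}+\sum_{j<n}\phi_{nj}\phi_{jk}+\sum_{j,j'<n}\phi_{nj}\phi_{jj'}\phi_{j'k}+\cdots.$$
By (11), the $r$-th term has modulus at most $3\eta(30\eta)^{r-1}\beta_n\beta_kF(n-k)$. Hence $U_{nk}=\phi_{nk}+\sum_{j<n}U_{nj}\phi_{jk}$, and
$$|U_{nk}|\le4\eta\beta_n\beta_kF(n-k),\qquad|U_{nk}-\phi_{nk}|\le100\eta^2\beta_n\beta_kF(n-k).\tag{12}$$
The polynomial $\tilde p_n=p_n+\sum_{k<n}U_{nk}p_k$ satisfies $\langle\phi\tilde p_n,p_k\rangle=U_{nk}$. So, in $L^2(w)$,
$$(1-\phi)\tilde p_n=p_n-\sum_{k\ge n}U_{nk}p_k.$$
Thus the $\tilde p_n$ are orthogonal for $w^\sharp$, and
$$p_n^\sharp=\Big(\frac{1-U_{00}}{1-U_{nn}}\Big)^{1/2}\tilde p_n=(1+o(1))\tilde p_n .$$

**Step 3: proof of (9).** We estimate $\sum_{k<n}U_{nk}p_k(\sigma)$. Any bounded range of $k$ contributes $o(1)$, so we may restrict to a range $n_0\le k<n$ on which $\beta_n,\beta_k\le1.01$. Note that $\sum_{k<n}F(n-k)\le\frac12$.

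By (12), replacing $U$ by $\phi$ costs at most $100\eta^2\ell_\sigma$. In (10), the summand indexed by $\sigma$ contributes at most $2|\varepsilon_\sigma|\ell_\sigma$, and the error term contributes $o(1)$. The summand indexed by $-\sigma$ contributes a bounded multiple of
$$\sum_{n_0\le k<n}p_k(1)p_k(-1)\big[F(n-k)+F(n+k)\big].$$
The partial sums of $p_k(1)p_k(-1)$ are bounded, by the Christoffel–Darboux formula. Both $F(n-k)$ and $F(n+k)$ are monotone in $k<n$. Summation by parts shows that the last sum is $O(F(0))=o(1)$.

**Step 4: triple products.** Let $a\ge b\ge c$ have depth $m=b+c-a\ge0$. Then $\tilde G:=\int\tilde p_a\tilde p_b\tilde p_c(1-\phi)w$ equals
$$\Big\langle p_a-\sum_{a'\ge a}U_{aa'}p_{a'},\ \Big(p_b+\sum_{b'<b}U_{bb'}p_{b'}\Big)\Big(p_c+\sum_{c'<c}U_{cc'}p_{c'}\Big)\Big\rangle.\tag{13}$$
In every $G(a',b',c')$ arising here (with $a'=a$ when the first sum is not used, and so on), the index $a'$ is the largest. Its depth is therefore
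$$m'=m-(a'-a)-(b-b')-(c-c').$$
For bounded $m$ only boundedly many terms are nonzero. So for each fixed $R$,
$$\tilde G=G(a,b,c)+o(1)\qquad(m\le R).\tag{14}$$

Now let $m>R$, where $R$ is large, independent of $M$, and such that $\beta_n\le2$ for $n\ge R/2$.

*Terms with one factor $U$.* These are $\pm\sum_{j\in I}U_{dj}G(u,v,j)$, with the following data.

| sign | $d$ | $(u,v)$ | $I$ | $z$ |
|---|---|---|---|---|
| $-$ | $a$ | $(b,c)$ | $j\ge a$ | $b+c$ |
| $+$ | $b$ | $(a,c)$ | $j<b$ | $a-c$ |
| $+$ | $c$ | $(a,b)$ | $j<c$ | $a-b$ |

In each row $|d-z|=m$, and Lemma 5(a) gives $G(u,v,j)\le Ce^{-\delta\sqrt{|j-z|}}$ for $j\in I$. Insert (10), use (7) to replace $F(n\pm j)$ by $F(n\pm z)$, and apply Lemma 5(b). For every $n\ge0$ this yields
$$\sum_{j\in I}\phi_{nj}G(u,v,j)=\frac{F(n-z)+F(n+z)}2\sum_\sigma\varepsilon_\sigma\sigma^zp_n(\sigma)+\big(o_m(1)+o(1)\big)F(n-z).\tag{15}$$

Take $n=d$ and add the three rows with their signs. The part of (13) linear in $\phi$ is
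$$\tfrac12\Lambda\big(\varepsilon_+\ell_++(-1)^m\varepsilon_-\ell_-\big)+\big(o_m(1)+o(1)\big)F(m),$$
where
$$\Lambda=F(m)+F(a+b-c)+F(a-b+c)-F(a+b+c)\ge F(m).$$

By (6), the modulus of (15) is at most $2\eta HF(n-z)$ for large $R$ and $M$. Since $U_{dj}-\phi_{dj}=\sum_{n<d}U_{dn}\phi_{nj}$, the bounds (11) and (12) give
$$\Big|\sum_{j\in I}(U_{dj}-\phi_{dj})G(u,v,j)\Big|\le160H\eta^2F(m).$$

*Terms with two or three factors $U$.* Bound each factor by (12). In every nonzero term some summation index is at least $a/2$: either $a'$ is summed, or $b'+c'\ge a$. Sum over that index first. Its factor $\beta$ is at most 2. By (7) and Lemma 5(a), we may replace the index inside $F$ by the value for which $m'=0$, and then use (6). Explicitly, for large $M$,
$$\sum_{a'\ge a}F(a-a')G(a',b',c')\le2H^2F(a-b'-c'),$$
$$\sum_{c'<c}F(c-c')G(a,b',c')\le2H^2F(a-b'-c),$$
and likewise for $b'$. The remaining one or two sums are convolutions covered by (11), which give $10F(m)$ or $100F(m)$. So these terms total at most an absolute constant times $H^2\eta^2F(m)$.

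Altogether, for an absolute constant $C_0$,
$$\tilde G\ge G(a,b,c)+\tfrac12F(m)\Big(\varepsilon_+\ell_+-|\varepsilon_-|\ell_--C_0H^2\eta^2+o_m(1)+o(1)\Big).$$
By (8), we can fix $R$ so that, for all large $M$, $\tilde G$ is at least a positive constant times $F(m)$ whenever $m>R$. For $m\le R$, use (14) and the goodness of $w$. If $w=1$, then $\beta_n=1$ and all terms $o_m(1)$ vanish for $m\ge1$, so we may take $R=0$. In both cases $w^\sharp$ is good. ∎

### 4.3 Proof of Theorem 2(b)

Put $H=\sqrt2\,e^{26}$ and fix an integer $K>\max(8100,\,81C_0H^2)$. Start with $w_K=1$. For $k\ge K$, let $w_{k+1}=w_k^\sharp$ with
$$\varepsilon_+=6K/k^2,\qquad\varepsilon_-=-3/k,$$
so that $\eta\le9/k$. Superscripts $(k)$ refer to $w_k$. We show inductively that, if each $M$ is large enough, then $w_k$ is good and
$$\ell_-^{(k)}\le\frac{\sqrt2K}k,\qquad\sup_np_n^{(k)}(1)\le\sqrt2\prod_{K\le j<k}\Big(1+\frac{13K}{j^2}\Big)\le H.\tag{16}$$

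This holds for $k=K$. Assume it for $k$. Since $\ell_+\ge1$, the left side of (8) is at least $(6-3\sqrt2)K/k^2$, which exceeds $C_0H^2\eta^2$. So Lemma 6 applies.

The first bound in (16) persists because, as $M\to\infty$,
$$\ell_-^{(k+1)}/\ell_-^{(k)}\to(1+3/k)^{-1/2}<k/(k+1).$$
The second persists by (9), because $\ell_+\le\sup_np_n(1)$ and $2\varepsilon_++100\eta^2<13K/k^2$.

By enlarging $M$ we also arrange
$$\int|w_{k+1}-w_k|+\int|w_{k+1}/w_k-1|\le2^{-k},$$
and, by (9) and (16),
$$\sup_n|p_n^{(k+1)}(-1)-p_n^{(k)}(-1)|=O(k^{-2}).\tag{17}$$

Thus $w_k$ converges in $L^1$ to a probability density that is positive almost everywhere. Let $\mu$ be the corresponding measure on $[-1,1]$, with orthonormal polynomials $p_n$. The moments converge, so $p_n^{(k)}\to p_n$ coefficientwise for each $n$. Hence all triple products are nonnegative, and $\mu$ defines a polynomial hypergroup with $h(n)\le H^2$.

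By (17), $p_n^{(k)}(-1)\to p_n(-1)$ uniformly in $n$. Also $\lim_n|p_n^{(k)}(-1)|=\ell_-^{(k)}$, which tends to 0. Therefore
$$P_n(-1)\to0 .$$

Characters vanishing at infinity are a known obstruction to amenability (compare [Az]); here is the argument. The character $\chi(\sum f_nP_n)=\sum f_nP_n(-1)$ is weak\* continuous on $\ell^1=c_0^*$. Suppose $(d_i)$ is a bounded approximate diagonal. Then the net $u_i=(\mathrm{id}\otimes\chi)d_i$ is bounded, $\chi(u_i)\to1$, and $(x+1)u_i\to0$.

A weak\* cluster point $u$ has $\chi(u)=1$. It also satisfies $(x+1)u=0$, because multiplication by $x$ is tridiagonal. The orthogonal series of $u$ thus defines a nonzero element of $L^2(\mu)$ supported on $\{-1\}$. This is impossible, since $\mu$ has no atoms. ∎

## 5. A contrast: duals of compact groups

This section is independent of the constructions above. The irreducible representations of a compact group $G$ form a discrete commutative hypergroup whose Haar weights are the squared dimensions. Its algebra is $ZA(G)$, the algebra of class functions in the Fourier algebra. By Moore's theorem [Mo], the weights are bounded exactly when $G$ has an abelian subgroup of finite index.

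Alaghmandan and Spronk [AS] proved that $ZA(G)$ is then amenable, and conjectured the converse. They proved it when the identity component is nonabelian. Further cases were obtained in [Or].

**Theorem 7.** If $ZA(G)$ is amenable, then $G$ has an abelian subgroup of finite index.

*Proof.* We begin as Forrest and Runde [FR] do for the Fourier algebra. A bounded approximate diagonal gives a bounded net in the Fourier–Stieltjes algebra of the discrete group $G\times G$. Its members are class functions in each variable, and characters separate conjugacy classes. So the net converges pointwise to the indicator of the closed set
$$\mathcal R=\{(x,y):x\text{ is conjugate to }y\}.$$
This indicator therefore lies in that Fourier–Stieltjes algebra. By Host's idempotent theorem [Ho], $\mathcal R$ is a finite Boolean combination of cosets.

A closed set of this kind is a finite union of sets $aL\setminus\bigcup_{j=1}^nb_jL_j$, where $L$ is a closed subgroup and the $L_j$ are open subgroups of $L$ (see [FKLS]). By compactness, each $L_j$ has finite index in $L$. Hence $\mathcal R$ is a union of finitely many compact cosets $C_1,\dots,C_r$.

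For each $i$, the nonempty sections $\{y:(x,y)\in C_i\}$ all have the same cardinality. The identity $e$ has only one conjugate, so this cardinality is 1 whenever the first projection of $C_i$ contains $e$. The other projections are compact and miss a symmetric open neighbourhood $V$ of $e$. So every element of $V$ has at most $r$ conjugates.

The subgroup $G_0$ generated by $V$ is open and compact, so $G_0=V^k$ for some $k$. Its conjugacy classes have at most $r^k$ elements. By B. H. Neumann's theorem [Ne], its commutator subgroup $G_0'$ is finite.

Choose a finite-dimensional representation $\tau$ of $G_0$ that is faithful on $G_0'$. The identity component of the compact Lie group $\tau(G_0)$ has a finite, connected set of commutators, so it is abelian. Its preimage in $G_0$ has finite index in $G$, and the commutators of that preimage lie in $G_0'\cap\ker\tau=\{e\}$. ∎

## References

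- [Al] M. Alaghmandan, *Amenability notions of hypergroups and some applications to locally compact groups*, arXiv:1402.2263.
- [AS] M. Alaghmandan, N. Spronk, *Amenability properties of the central Fourier algebra of a compact group*, Illinois J. Math. 60 (2016).
- [Az] A. Azimifard, *α-Amenable hypergroups*, arXiv:0902.4479.
- [BH] W. Bloom, H. Heyer, *Harmonic Analysis of Probability Measures on Hypergroups*, de Gruyter, 1995.
- [FKLS] B. Forrest, E. Kaniuth, A. T. Lau, N. Spronk, *Ideals with bounded approximate identities in Fourier algebras*, J. Funct. Anal. 203 (2003).
- [FR] B. Forrest, V. Runde, *Amenability and weak amenability of the Fourier algebra*, Math. Z. 250 (2005).
- [Ho] B. Host, *Le théorème des idempotents dans B(G)*, Bull. Soc. Math. France 114 (1986).
- [Jo] B. E. Johnson, *Perturbations of Banach algebras*, Proc. London Math. Soc. 34 (1977).
- [Ka] S. Kahler, *Harmonic analysis of little q-Legendre polynomials*, arXiv:2008.08079.
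- [KO] S. Kahler, J. Obermaier, *A new class of orthogonal polynomials*, arXiv:2603.17983.
- [KS] S. Kahler, R. Szwarc, *Dual spaces vs. Haar measures of polynomial hypergroups*, J. Approx. Theory 305 (2025), 106099.
- [La] R. Lasser, *Amenability and weak amenability of $l^1$-algebras of polynomial hypergroups*, Studia Math. 182 (2007), 183–196.
- [Mo] C. C. Moore, *Groups with finite dimensional irreducible representations*, Trans. Amer. Math. Soc. 166 (1972).
- [MS] W. Młotkowski, R. Szwarc, *Nonnegative linearization for polynomials orthogonal with respect to discrete measures*, Constr. Approx. 17 (2001).
- [Ne] B. H. Neumann, *Groups covered by permutable subsets*, J. London Math. Soc. 29 (1954).
- [Or] *The Fourier algebra of certain compact orbit hypergroups*, arXiv:2609.35740.
- [Po] L. P. Polzer, *A log-concavity criterion for finite nonnegative linearization*, arXiv:2611.01561.
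- [RT] I. Raeburn, J. L. Taylor, *Hochschild cohomology and perturbations of Banach algebras*, J. Funct. Anal. 25 (1977).
- [Si] B. Simon, *Orthogonal Polynomials on the Unit Circle*, Parts 1 and 2, Amer. Math. Soc., 2005.
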